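# A short counting proof of the radius-of-convergence theorem for non-backtracking walks on digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noferini and Quintana determined the radius of convergence of the generating function of non-backtracking walks on a digraph, in terms of the cycles in the underlying graphs of its strong components. We give a short proof that uses only counting and elementary facts about power series. The main step is one inequality summed over the edges. We also give a short proof of their weighted theorems, and extend their partial result on backtrack-downweighted walks to a full trichotomy.

## 1. The theorem

Let $G$ be a finite digraph on $n\ge1$ vertices, without loops or multiple arcs. A walk $v_0v_1\dots v_k$, of length $k\ge0$, is *non-backtracking* (NB) if $v_{j-1}\ne v_{j+1}$ for $0<j<k$. Let $P_k$ be the matrix whose $(u,v)$ entry counts the NB walks of length $k$ from $u$ to $v$. Let $r$ be the radius of convergence of
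$$\Phi(t)=\sum_{k\ge0}P_kt^k .$$

Let $A$ be the adjacency matrix of $G$. Put $S_{uv}=A_{uv}A_{vu}$, and let $D$ be the diagonal matrix of row sums of $S$. The *directed deformed graph Laplacian* is
$$M(t)=I-At+(D-I)t^2+(A-S)t^3 .$$
Its *eigenvalues* are the roots of $\det M(t)$. We have $M(0)=I$, and $M(1)=D-S$ has zero row sums. So $M$ has a smallest positive eigenvalue $\mu$, and $\mu\le1$.

Let $G_1,\dots,G_s$ be the strongly connected components of $G$, single vertices included. Let $H_i$ be the *undirectization* of $G_i$: the simple graph in which $\{u,v\}$ is an edge when $uv$ or $vu$ is an arc of $G_i$. Say $H_i$ has $n_i$ vertices and $m_i$ edges. Being connected, it has no cycle, one cycle, or more than one cycle according as $m_i<n_i$, $m_i=n_i$, or $m_i>n_i$.

**Theorem 1** (Noferini–Quintana [9, Theorem 3.18]). *As power series, $\Phi(t)=(1-t^2)M(t)^{-1}$. Moreover:*

- *(a) If every $H_i$ is a tree (possibly a single vertex), then $\mu=1$ and $r=\infty$.*
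- *(b) If some $H_i$ has a cycle but none has more than one, then $\mu=r=1$.*
- *(c) If some $H_i$ has more than one cycle, then $\mu=r<1$.*

### Previous work

The formula for $\Phi$ appears in [2] and goes back to a recurrence of Bowen and Lanford [5]. Grindrod, Higham and Noferini [7] proved the trichotomy for undirected graphs.

For digraphs, the only proof I know is the one in [9]. It uses:

- three structural lemmas on directed cycles;
- a theorem on pruning leaves;
- a count of the walks that wind around two cycles;
- the Perron–Frobenius theorem and Ihara's determinant formula for digraphs;
- an analysis of when the eigenvalue $1$ of $M(t)$ is defective.

For undirected graphs there are other routes to the bound $r<1$ in (c). After pruning leaves, one can use the irreducibility of the non-backtracking matrix [6, Proposition 2.3], or the walk count of Alon, Hoory and Linial [1]. These do not carry over directly to digraphs, where a walk can get stuck even when there are no leaves. For example, take the directed triangles $1\,2\,3\,1$ and $1\,4\,5\,1$ and add the arc $3\,2$. That arc has no NB continuation.

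### What is new

The proof in Section 2 needs none of the listed ingredients and quotes no result about non-backtracking walks. Its main step, Lemma 2, gives both $r\le1$ in (b) and $r<1$ in (c). It compares the number of edges with the number of vertices and never has to find a cycle.

Section 3 proves the weighted theorems of [9] in a few lines. Section 4 gives a trichotomy for backtrack-downweighted walks, for which [9] has only a partial result. Theorem 1 does not depend on these two sections.

The supporting devices are classical. Equations (1) below are the usual first-step equations behind Ihara-type formulas. Propagating an inequality along a path is the standard Harnack argument, and the use of submultiplicativity in Step 4 is Fekete's.

## 2. Proof of Theorem 1

Let $N_k$ be the total number of NB walks of length $k$, and let $F(t)=\sum_kN_kt^k$. This is the sum of the entries of $\Phi(t)$. All coefficients are nonnegative, so $F$ also has radius of convergence $r$. Since $N_k\le n^{k+1}$, we have $r>0$.

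Take $t>0$ with $F(t)<\infty$. Let $x_u$ be the sum of $t^{\text{length}}$ over the NB walks that start at $u$. Let $y_{uv}$ be the same sum over those whose first arc is $uv$, with $y_{uv}=0$ if $uv$ is not an arc. Then
$$x_u=1+\sum_v y_{uv},\qquad\qquad y_{uv}=t\,(x_v-y_{vu})\quad\text{for every arc }uv.\tag{1}$$
The second equation holds because the arc $uv$ can be followed by exactly those NB walks from $v$ that do not begin with $vu$.

### Step 1. Upper bound on $r$

**Lemma 2.** *Let $G$ be strongly connected, and let its undirectization have $n$ vertices and $m$ edges. If $0<t\le1$ and $F(t)<\infty$, then $mt^n<n$.*

*Proof.* For every arc $uv$,
$$t\,x_v\ \le\ y_{uv}+y_{vu}\ \le\ x_u.\tag{2}$$
The left inequality holds because $tx_v=y_{uv}+ty_{vu}$. For the right one, $y_{vu}$ equals $0$ or $t(x_u-y_{uv})$, and both are at most $x_u-y_{uv}$.

Let $X=\max_u x_u\ge1$. Every vertex $v$ has a directed path of length at most $n-1$ to a vertex attaining this maximum. Applying (2) along the path gives $x_v\ge t^{n-1}X$. By (2) again, $y_{uv}+y_{vu}\ge t^nX$ for every edge $\{u,v\}$. Summing over the edges,
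$$m\,t^nX\ \le\ \sum_{\{u,v\}}(y_{uv}+y_{vu})\ =\ \sum_u(x_u-1)\ <\ nX.\qquad\square$$

Now let $G$ be arbitrary. Every NB walk in $G_i$ is an NB walk in $G$, so the lemma applied to $G_i$ gives
$$r\le(n_i/m_i)^{1/n_i}\qquad\text{whenever } m_i\ge n_i .$$
Thus **$r\le1$ in case (b), and $r<1$ in case (c).**

### Step 2. Lower bound on $r$

A walk never returns to a strong component that it has left. So the vertex sequence of an NB walk in $G$ splits into at most $s$ pieces, each an NB walk in a different $H_i$.

An NB walk in a tree repeats no vertex, because a closest repetition would give a cycle. So in case (a) we have $N_k=0$ for $k\ge n$. Thus **$r=\infty$ in case (a).**

In case (b), give each $H_i$ an auxiliary orientation in which every vertex has at most one outgoing edge. To do so, orient the cycle cyclically and all other edges towards it. If $H_i$ is a tree, orient all edges towards a root. Call a step *forward* if it follows this orientation, and *backward* otherwise.

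After a backward step from $u$ to $v$, the only forward step from $v$ returns to $u$, which is forbidden. So each piece consists of $a\ge0$ forward steps followed by $b\ge0$ backward steps. The first vertex and $a$ determine the forward part. The last vertex and $b$ determine the backward part.

A walk of length $k$ therefore has at most $n^2(k+1)^2$ choices for each piece, and
$$N_k\le s\,\bigl(n(k+1)\bigr)^{2s}.$$
This is a polynomial in $k$. Thus **$r\ge1$ in case (b).**

### Step 3. The formula for $\Phi$

Let $0<t<r$. Fix a vertex $z$, and now count in $x_u$ and $y_{uv}$ only the walks that end at $z$. Then $x$ is column $z$ of $\Phi(t)$, and (1) holds with the constant $1$ replaced by $\delta_{uz}$.

If $uv$ is an arc and $vu$ is not, then $y_{uv}=tx_v$. If both are arcs, then $y_{uv}=tx_v-t^2(x_u-y_{uv})$. So for all $u,v$,
$$(1-t^2)\,y_{uv}=tA_{uv}x_v-t^2S_{uv}x_u-t^3(A-S)_{uv}x_v .$$
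Sum over $v$ and use $\sum_vy_{uv}=x_u-\delta_{uz}$. The result is the $(u,z)$ entry of
$$M(t)\,\Phi(t)=(1-t^2)\,I.\tag{3}$$
Since (3) holds on an interval, it holds as an identity of power series.

### Step 4. $\mu=\min(r,1)$

By (3), $M(t)$ is invertible for $0<t<\min(r,1)$. We already know that $\mu\le1$. So it remains to show that $M(r)$ is singular when $r<1$.

Cutting a walk in two gives $N_{j+k}\le N_jN_k$. Hence, for every $k\ge1$ and $t>0$,
$$F(t)\le\Bigl(\sum_{j<k}N_jt^j\Bigr)\sum_{q\ge0}(N_kt^k)^q .$$
If $N_kr^k<1$, the right side would be finite for some $t>r$, which is impossible. So $N_kr^k\ge1$ for all $k\ge1$, and therefore $F(t)\to\infty$ as $t\uparrow r$. If $M(r)$ were invertible, (3) would keep $\Phi(t)$ bounded as $t\uparrow r$. Hence $M(r)$ is singular.

Steps 1 and 2 give $r=\infty$, $r=1$ and $r<1$ in cases (a), (b) and (c) respectively. Step 4 then gives the stated value of $\mu$. This proves Theorem 1. $\blacksquare$

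## 3. Weighted digraphs

Assume that $G$ has at least one arc, and give each arc $e$ a weight $\omega(e)>0$. The weight of a walk is the product of the weights of its arcs. Let $r_\omega$ be the radius of convergence of the generating function in which NB walks are counted by weight.

Define a matrix $V$ indexed by the arcs. Put $V_{ef}=\sqrt{\omega(e)\omega(f)}$ if $e$ followed by $f$ is an NB walk, and $V_{ef}=0$ otherwise. If $V\ne0$, let $\sigma$ be its smallest positive entry. Write $\rho$ for the spectral radius, and set $1/0=\infty$.

**Theorem 3** ([9, Theorems 5.2 and 5.3]). *We have $r_\omega=1/\rho(V)$. In cases (a), (b) and (c) of Theorem 1 we have, respectively, $r_\omega=\infty$, $r_\omega\le1/\sigma$ and $r_\omega<1/\sigma$.*

The inequality $r_\omega\ge1/\rho(V)$ is due to Arrigo, Higham, Noferini and Wood [4]. The proof of equality in [9] uses the theory of locally minimal system matrices. We need only Gelfand's formula: $\|V^k\|^{1/k}\to\rho(V)$ for every matrix norm [8, Corollary 5.6.14]. We take $\|\cdot\|$ to be the sum of the absolute values of the entries.

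*Proof.* Let $W_k$ be the total weight of the NB walks of length $k$. As before, $r_\omega$ is the radius of convergence of $\sum_kW_kt^k$. An NB walk with arcs $e_1,\dots,e_k$ has weight
$$\sqrt{\omega(e_1)}\;V_{e_1e_2}\cdots V_{e_{k-1}e_k}\;\sqrt{\omega(e_k)},\tag{4}$$
and this product vanishes for every other sequence of arcs. Summing over all sequences gives
$$(\min\omega)\,\|V^{k-1}\|\le W_k\le(\max\omega)\,\|V^{k-1}\|\qquad(k\ge1).$$
Hence $W_k^{1/k}\to\rho(V)$, and $r_\omega=1/\rho(V)$.

In case (a) there are only finitely many NB walks, so $r_\omega=\infty$. In the other cases $V\neq0$, and (4) gives $W_k\ge(\min\omega)\,\sigma^{k-1}N_k$. So $r_\omega\le r/\sigma$, and Theorem 1 finishes the proof. $\blacksquare$

## 4. Backtrack-downweighted walks

Return to unweighted $G$ and fix $0<\tau\le1$. Following [3], count all walks, with a factor $1-\tau$ for each index $j$ such that $v_{j-1}=v_{j+1}$. Let $\Phi_\tau$ be the resulting generating function and $r_\tau$ its radius of convergence. Put
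$$M_\tau(t)=I-At+\tau(D-\tau I)t^2+\tau^2(A-S)t^3 .$$
The matrix $M_\tau(1/\tau)=(D-S)/\tau$ is singular, so $M_\tau$ has a smallest positive eigenvalue $\mu_\tau\le1/\tau$.

Theorem 4.19 of [9] states that $\mu_\tau=r_\tau<1/\tau$ in case (c), and the authors note that they have no complete characterization. The following theorem contains their result and covers all digraphs. For stars, the threshold was announced without proof in [3, Remark 6.2].

**Theorem 4.** *Let $\kappa=\max_i m_i/n_i$. Then $\mu_\tau=\min(r_\tau,1/\tau)$. Moreover, $r_\tau<1/\tau$, $r_\tau=1/\tau$ or $r_\tau>1/\tau$ according as $\kappa>\tau$, $\kappa=\tau$ or $\kappa<\tau$.*

*Proof.* The second equation of (1) becomes $y_{uv}=t(x_v-\tau y_{vu})$. As in Step 3, this gives
$$(1-\tau^2t^2)\,y_{uv}=tA_{uv}x_v-\tau t^2S_{uv}x_u-\tau^2t^3(A-S)_{uv}x_v ,$$
and summing over $v$ gives $M_\tau(t)\Phi_\tau(t)=(1-\tau^2t^2)I$. When a walk is cut in two, its weight is at most the product of the weights of the parts. So the total weights are submultiplicative. Step 4, with $1/\tau$ in place of $1$, now gives $\mu_\tau=\min(r_\tau,1/\tau)$.

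For $\tau=1$ the trichotomy follows from Theorem 1, so let $\tau<1$. If some $H_i$ has a cycle, then $\kappa\ge1>\tau$ and $r_\tau\le r\le1<1/\tau$, as claimed. If $G$ has no arcs, then $\kappa=0$ and $r_\tau=\infty$.

So assume that $G$ has an arc and that every $H_i$ is a tree. By strong connectivity, every edge of $H_i$ occurs in $G_i$ in both directions.

Define a matrix $T$ indexed by the arcs of $G$. Put $T_{uv,vw}=1$ if $w\ne u$, put $T_{uv,vu}=1-\tau$, and let all other entries be $0$. The walks of length $k\ge1$ have total weight $\|T^{k-1}\|$, so $r_\tau=1/\rho(T)$.

For a suitable order of the arcs, $T$ is block triangular. It has one diagonal block $T_i$ for each $G_i$ with $n_i\ge2$, and zero diagonal blocks for the arcs between components.

For an arc $uv$ of $G_i$, let $h_{uv}\ge1$ be the number of vertices on $v$'s side of the edge $\{u,v\}$ in the tree $H_i$. Summing over the neighbours $w\neq u$ of $v$ in $H_i$ gives $\sum_{w}h_{vw}=h_{uv}-1$. Also $h_{vu}=n_i-h_{uv}$ and $m_i=n_i-1$. Therefore
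$$(T_ih)_{uv}=(h_{uv}-1)+(1-\tau)(n_i-h_{uv})=\tau h_{uv}+(m_i-\tau n_i).$$

Since $T_i$ is nonnegative and $h$ is positive, $\rho(T_i)$ lies between the smallest and the largest of the ratios $(T_ih)_e/h_e$ [8, Theorem 8.1.26]. So $\rho(T_i)-\tau$ has the sign of $m_i/n_i-\tau$.

The zero blocks have spectral radius $0<\tau$, and single vertices have $m_i/n_i=0<\tau$. Taking maxima, $\rho(T)-\tau$ has the sign of $\kappa-\tau$. $\blacksquare$
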